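# Polynomial vector lattices of Volterra type: classification and Bäcklund transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Integrable isotropic vector lattices of Volterra type with polynomial coefficients are classified, with no bound on the degree and no homogeneity assumption. Up to point substitutions, the only nonlinear ones are the two vector modified Volterra lattices, one of which contains a parameter. Zero curvature representations and Bäcklund transformations are found for two second order lattices of Adler and Postnikov. Every even flow of the modified Volterra hierarchy is shown to have at least four vector analogs.

## 1. Introduction

Isotropic vector equations are those whose coefficients depend only on scalar products. Extensive lists of integrable ones are known in the continuous case [1, 2], but much less is known for lattices. Adler and Postnikov [3] gave zero curvature representations, Bäcklund transformations and superposition formulae for
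$$V_{n,x}=2\langle V_n,V_{n+1}-V_{n-1}\rangle V_n-p_n(V_{n+1}-V_{n-1}),\tag{1}$$
$$V_{n,x}=(p_n+a)(V_{n+1}-V_{n-1}),\qquad p_n=\langle V_n,V_n\rangle .\tag{2}$$
Lattice (1) comes from [4], and (2) is also known as the semi-discrete coupled mKdV equation [5, 6]. Both belong to the class
$$V_{n,x}=fV_{n+1}+gV_n+hV_{n-1},\tag{3}$$
where $f,g,h$ are polynomials in the scalar products of $V_{n-1},V_n,V_{n+1}$. In [3], the homogeneous lattices (3) of degrees 3 and 5 were tested for a second order symmetry by undetermined coefficients. The general polynomial classification was posed as an open problem.

Our main result, proved in Sections 2 and 3, is this classification in all degrees. We use the symmetry approach, by which Yamilov classified the scalar lattices [7]. Its vector form is due to Meshkov and Sokolov [2]. The closest earlier work is Adler's classification of lattices on the sphere [8], where there are three scalar products instead of six. Later results concern scalar lattices of higher order [9] and nonabelian lattices [10].

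Two further lattices were found in [3]:
$$V_{n,x}=p_n\bigl(p_{n+1}(V_{n+2}+V_n)-p_{n-1}(V_n+V_{n-2})\bigr),\tag{4}$$
$$V_{n,x}=\langle V_{n+1},V_n\rangle\langle V_n,V_{n-1}\rangle(V_{n+2}-V_{n-2}).\tag{5}$$
Their zero curvature representations and Bäcklund transformations were left open, and Sections 4 and 5 supply them. For (5) we adapt the discrete Moutard transformation [11] to a linear equation familiar from the Toda hierarchy of type B [12].

Section 6 constructs higher symmetries by the standard method of squared eigenfunctions [13]. Section 7 addresses the question, also raised in [3], of how many vector analogs the higher flows have.

## 2. Integrability conditions

### 2.1. Canonical densities

We omit $n$ and denote shifts by subscripts: $V_j=V_{n+j}$, $f_j=T^jf$. The dimension is arbitrary, so the products $v_{ij}=\langle V_i,V_j\rangle$, $i\le j$, are independent variables. A *function* means a complex rational function of them. Its *range* is the largest $|i-j|$ occurring in it. Put $p=v_{00}$, $q=v_{01}$, $r=v_{-1,1}$. The derivation $D=D_x$ acts by
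$$Dv_{ij}=f_jv_{i,j+1}+h_iv_{i-1,j}+(g_i+g_j)v_{ij}+f_iv_{i+1,j}+h_jv_{i,j-1}.\tag{6}$$

As in [3], we set aside the case $f=h=0$, in which the directions of the vectors do not move. A *symmetry* is a commuting flow $V_t=\sum b^{(j)}V_j$ with finitely many functions $b^{(j)}$. We call (3) *integrable* if:

- when $f\ne0$, it has a symmetry whose highest term has index $m\ge4$;
- when $h\neq0$, it has a symmetry whose lowest term has index $\le-4$.

The reflection $n\to-n$ exchanges $f$ and $h$, so we assume $f\neq0$.

Write $a\sim b$ if $a-b=(T-1)\sigma$ for a function $\sigma$, and call $a$ *conserved* if $Da\sim0$. We use four elementary facts. The first two follow by looking at the extreme shifts.

**(i)** If $(T-1)\sigma$ or $\sigma_1/\sigma$ involves only the sites $i,\dots,j$, then $\sigma$ involves only $i,\dots,j-1$. The same holds for each sequence of variables $v_{n,n+K}$ separately. In particular, $1\not\sim0$.

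**(ii)** If $\sigma$ has a pole along an irreducible polynomial, then $(T-1)\sigma$ has poles along two different shifts of it.

**(iii)** If $a\sim0$, then $\delta a/\delta v_{0K}:=\sum_nT^{-n}\partial a/\partial v_{n,n+K}=0$. By Euler's identity, the converse holds when $a$ is homogeneous of positive degree in the $v_{n,n+K}$.

**(iv)** If $G$ is a nonconstant polynomial, then $G^2\not\sim0$.

To prove (iv), let $i,j$ be the extreme sites of $G$, and suppose $G^2=\sigma_1-\sigma$. By (i), $i<j$. With $G'=G|_{V_j=0}$, the nonzero product $(G-G')(G+G')=\sigma_1-\sigma_1|_{V_j=0}$ is free of $V_i$. Then so are both factors, and hence $G$, a contradiction.

The next conditions are those of [7, 8]. We derive them in the present setting.

**Statement 1.** *For an integrable lattice (3), each irreducible factor $\phi$ of $f$ divides $D\phi$. There are polynomials $\sigma,\zeta$ such that*
$$D\log f=(T-1)\sigma,\qquad Du=(T-1)\zeta,\qquad D\rho\sim0,$$
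*where $u=g+\sigma$ and $\rho=hf_{-1}+\frac12u^2+\zeta$.*

*Proof.* The operators $\mathcal A=\sum b^{(j)}T^j$ and $\mathcal B=fT+g+hT^{-1}$ satisfy $\mathcal A_x-[\mathcal B,\mathcal A]=\mathcal B_t$. As $m\ge4$, the coefficients of $T^{m+1},\dots,T^{m-2}$ on the left vanish. The first gives $b^{(m)}=ff_1\cdots f_{m-1}$, up to a constant factor. The second gives $mD\log f\sim0$.

Apply the gauge transformation by a formal factor $e$ with $e_1=e/f$ and $De=-\sigma e$. It turns $\mathcal B$ into $T+u+wT^{-1}$, where $w=hf_{-1}$, and $\mathcal A$ into $T^m+aT^{m-1}+bT^{m-2}+\cdots$. Choosing the additive constant in $\sigma$, we get $a=u+\dots+u_{m-1}$. The other two equations give
$$Da=(T-1)\Bigl(b-H-\sum_{i=0}^{m-1}w_i\Bigr),\qquad Db\sim(u-u_{m-2})b+wa_{-1}-w_{m-1}a,$$
with $H=\sum_{0\le i\le j\le m-2}u_iu_j$. Thus $\zeta$ exists, and $b=H+\sum_{i=0}^{m-1}(w_i+\zeta_i)+\text{const}$.

On the right of the second relation, the terms with $w$ cancel modulo total differences, and $(u-u_{m-2})H\sim0$. What remains is $(u-u_{m-2})\sum\zeta_i\sim D(H-\frac m2u^2)$. Hence $mD\rho\sim0$.

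Finally, $D\log f\sim\sum m_\phi D\phi/\phi$ with $m_\phi>0$, taking one irreducible factor from each shift class. By (ii), this sum has no poles. Then $\sigma$ and $\zeta$ have none either. ∎

If $h\ne0$, the reflected statement holds too. We mark reflected quantities by a bar.

### 2.2. Terms of highest range

Put $\Delta_K\Gamma=f_K\Gamma+h_1\Gamma_1$. If this operator has a nonzero kernel, then $-f/h=y_{-1}/y$ for some function $y$, so that
$$f=ky_{-1},\qquad h=-ky,\qquad y=y(p,q,p_1).\tag{7}$$
We call such lattices *balanced*. For them, the kernels of $\Delta_1$ and $\Delta_2$ are spanned by $1/y$ and $k_1$. With $Q=q/y$, $R=kr$ and $S=kf_1v_{-1,2}$, formula (6) gives
$$\begin{aligned}DQ&=R_1-R+\eta Q+(fp_1+h_1p)/y,&\eta&=g+g_1-D\log y,\\ DR&=S-S_{-1}+\xi R+k(h_1q_{-1}+f_{-1}q),&\xi&=g_1+g_{-1}+D\log k.\end{aligned}\tag{8}$$

**Statement 2.** *Let the lattice be integrable, with $f,g,h$ of range at most $K$.*

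*(a) If $a$ is conserved and has range at most $K$, then $\delta a/\delta v_{0K}\in\ker\Delta_K$.*

*(b) Let $u=\sum_nT^n(c^{(n)}v_{0K})+\tau$, where $K\ge1$ and $c^{(n)},\tau$ have range less than $K$. Then $c=\sum c^{(n)}$ and $c'=\sum nc^{(n)}$ both lie in $\ker\Delta_K$.*

*Proof.* By (6), $\delta(Da)/\delta v_{0,K+1}$ equals $\Delta_K(\delta a/\delta v_{0K})$, or twice this when $K=0$. This proves (a) and the assertion about $c$.

Write $u=cv_{0K}+\tau+(T-1)(c'v_{0K})+(T-1)^2(\cdots)$. Up to terms of range at most $K$, we have $D(cv_{0K})=(1-T^{-1})(cf_Kv_{0,K+1})$. Therefore
$$\delta\rho/\delta v_{0,K+1}=cf_K+\Delta_Kc'.$$
Since $\Delta_{K+1}(cf_K)=f_{K+1}\Delta_Kc=0$, part (a) gives $\Delta_{K+1}\Delta_Kc'=0$.

In the unbalanced case this means $c'=0$. Otherwise write $c'=e\Gamma$ with $0\ne\Gamma\in\ker\Delta_K$. Then $\Delta_Kc'=(e-e_1)f_K\Gamma$, so $(T-1)^2e=0$. By (i), $e$ is constant. ∎

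## 3. Polynomial lattices of Volterra type

**Statement 3.** *A polynomial lattice (3) with $(f,h)\ne(0,0)$ is integrable if and only if it is linear or, after a scaling of $x$, coincides with (2) or with*
$$V_x=p^{j+1}Y-\Bigl(1\pm\frac1{2j+1}\Bigr)p^j\langle V,Y\rangle V,\qquad Y=p_1^jV_1-p_{-1}^jV_{-1},\tag{9}$$
*where $j=0,1,2,\dots$. The substitution $W=p^jV$ takes (9) to (1) with $x\to-x$ for the upper sign, and to (2) with $a=0$ for the lower sign.*

In particular, the degree of a nonlinear integrable lattice is always $3$ modulo $4$.

The last assertion of the statement follows from
$$V_x=p^{-j}\Bigl(W_x-\frac{2j}{(2j+1)p}\langle V,W_x\rangle V\Bigr).\tag{10}$$
Sufficiency is proved in Section 6. The rest of this section proves necessity.

### 3.1. Constant $f$ and $h$

Here we may take $u=g$. Suppose $g$ is nonconstant, of range $K$. Let $G$ be its part of highest degree in the variables $v_{n,n+K}$.

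If $h\neq0$, then $\bar u=g$ and $\bar\zeta=-\zeta_1$. So $\rho+\bar\rho\sim g^2+\text{const}$ is conserved.

If $h=0$, Statement 2(a) and (iii) give $g=\tau+(T-1)w$. Here $\tau$ is free of the $v_{n,n+K}$, and $w$ vanishes when they do. Then $\rho\sim\frac12g^2+Dw+\zeta'$ with $(T-1)\zeta'=D\tau$. Statement 2(a) in range $K+1$ gives $\delta w/\delta v_{0K}=0$, so $w\sim0$. Thus $g^2+2\zeta'$ is conserved, and the degree of $\zeta'$ in the $v_{n,n+K}$ does not exceed that of $g$.

In both cases there is a conserved polynomial of range $K$ with highest part $G^2$. Since $\ker\Delta_K$ contains only constants, $G^2\sim0$, contrary to (iv). So the lattice is linear.

From now on we may assume, after a reflection if necessary, that $f$ is nonconstant.

### 3.2. The coefficients are free of $r$

Let $\phi$ be an irreducible factor of $f$, or of $h\neq0$. Since $\phi$ divides $D\phi$, it divides $\partial(D\phi)/\partial v_{-1,2}=\phi_rf_1$. As $f_1$ is free of $r$, this forces $\phi_r=0$. So $f$ and $h$ are free of $r$.

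Let $E=2p\partial_p+q\partial_q+q_{-1}\partial_{q_{-1}}$ be the Euler operator in $V$, and put
$$X=h\partial_q+f\partial_{q_{-1}}+\gamma E,\qquad\gamma=g_r .$$
Applying $\delta/\delta r$ to $D\log f\sim0$ gives $X\log(f_{-1}ff_1)=0$. Since $E(f_{-1}ff_1)\neq0$, the coefficient $\gamma$ is free of $r$.

On functions of range at most 1 we therefore have $D=\sum r_nX_n+\cdots$, where the dots are terms without $r$. It follows that $u=Ar-T^{-1}(Br)+\cdots$, with
$$A=\gamma+X\log f_{-1},\qquad B=X\log f_1,\qquad X\log f=\gamma-A-B.\tag{11}$$
By Statement 2(b), $A$ and $B$ vanish in the unbalanced case and are constant multiples of $k$ in the balanced case. For $h\ne0$ the same holds for $\bar A=\gamma+X\log h_1$ and $\bar B=X\log h_{-1}$.

Suppose $\gamma\ne0$. We compare leading terms in lexicographic orders. Up to lower terms, $E_n\log f$ is the degree in $V_n$ of the leading monomial of $f$.

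*The case $h=0$.* From $B=0$, the polynomial $f$ is free of $V_{-1}$. Then (11) gives $Ef=f$, so $f=q\,\omega(p_1)$. Now $A=0$ gives $\gamma$ a pole at $q_{-1}=0$, which is impossible.

*The unbalanced case with $h\ne0$.* Use an order in which $q$ is the largest variable and $p_1$ is next. The equation $A=0$ shows that $\gamma/f$ is free of $q$ and $p_1$. The equation $\bar A=0$ shows that $h/\gamma$ has leading monomial $q$. So if the leading monomial of $f$ has exponents $(i,l)$ in $(q,p_1)$, that of $h$ has exponents $(i+1,l)$.

The equations $A_1=\bar B_1=0$ imply
$$(1+E_1\log f)\,q\partial_q\log h=(E_1\log h)\,q\partial_q\log f.$$
Hence $(1+i+2l)(i+1)=(1+i+2l)\,i$, a contradiction.

*The balanced case.* Put $\theta=\gamma/k$. Constancy of $A/k$ shows that $\theta$ is free of $V_1$. Constancy of $\bar A/k$ shows that it is free of $V_{-1}$. So $\theta=\theta(p)$.

The terms $y_n\partial_{q_n}$ cancel in $\sum X_n/k_n$. Applying this sum to $\log f$ and using (11), we obtain
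$$\theta_{-1}E_{-1}\log f+\theta\,(E\log f-1)+\theta_1(E_1\log f+1)=0.$$
Let $\theta$ have degree $j$ at infinity. If $j\ne0$, choose an order in which $p_1^j$ dominates $p^j$ and $p_{-1}^j$. Then the last summand cannot be cancelled. If $j=0$, the leading monomial of $f$ has degree zero, although $f$ is nonconstant.

Thus $\gamma=0$ in every case.

### 3.3. The coefficients $f,h$ are free of $q,q_{-1}$

In the unbalanced case this follows from $A=X\log f=0$ and the reflected equations.

In the balanced case, $y\partial_q\log f$, $y_{-1}\partial_{q_{-1}}\log f$ and the same expressions for $h$ are constant. By (7), $y_q$ is constant. If $y_q=0$, letting $q$ or $q_{-1}$ tend to infinity shows that all these constants vanish, as required.

Otherwise we normalize $y=q-c(p,p_1)$. Then
$$k=\kappa\,y^iy_{-1}^j,\qquad\kappa=\kappa(p_{-1},p,p_1),\qquad u=iR+(j+1)R_{-1}+\tau,$$
where $\tau$ is a polynomial of range at most 1. The integers $i,j$ are nonnegative because $f,h$ are polynomials. We show that this case does not occur.

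Give $v_{n,n+K}$ the weight $\max(K-1,0)$. Up to lower weight, $Dy=y(R_1-R)$ and $\xi=i(R_1-R)+j(R-R_{-1})$. The coefficient of $R^2$ in $Du\sim0$ gives $i=j$. The part of $\rho$ of weight 2 is then equivalent to
$$(2i+1)(S+iRR_1)+\tfrac12\bigl(iR+(i+1)R_{-1}\bigr)^2.$$
Modulo total differences, $SR_2$ occurs in $DS$ with coefficient $i$, in $D(RR_1)$ with coefficient $-1$, and not in $D(R^2)$. Its coefficient in $D\rho$ is therefore $-i(i+1)$. So $i=j=0$.

Now $h=-\kappa(q-c)$, so $\kappa$ and $\kappa c$ are polynomials. The coefficient of $R$ in $Du\sim0$ gives
$$D\log\kappa+g_1+g_{-1}=(1-T^{-1})(y\,\delta\tau/\delta q).$$
The left side therefore vanishes at $y=y_{-1}=0$. By Statement 1, so does $Dy$.

Let $\partial$ denote $\partial_{q_1}\circ D$ followed by restriction to $y=y_{-1}=0$, and let $g'$ be the restriction of $\partial_{q_1}g_1$. The two vanishing conditions and (6) give
$$\partial\kappa=-g'\kappa,\qquad\partial c=\partial q=g'c-\kappa_1p,\qquad\partial p_1=2(g'p_1-\kappa_1c),\qquad \partial p=\partial p_{-1}=0.$$
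Consequently $\partial H=0$ for $H=\kappa^2pp_1-(\kappa c)^2$.

The two summands of $H$ cannot cancel in top degree in $p_1$, since one has odd degree and the other is a square. So $H$ depends on $p_1$, and $\partial p_1=0$. But then $\partial\kappa=\partial c=0$, which gives $g'=0$ and $\kappa_1p=0$, a contradiction.

### 3.4. Reduction to functions of one variable

Now $f,h,y$ depend only on the variables $p_n$. In the unbalanced case put $y=1$ and $Q=q$.

Let $\alpha=\partial_p\log(f_{-1}ff_1)\neq0$. Since $D\log f\sim\alpha Dp$, we have $\alpha Dp=Z-Z_{-1}$. By (i), $Z$ depends only on $q$ and the $p_n$. Define $\beta,\varepsilon$ by
$$\alpha\beta=\partial_p\log f_{-1}+\frac1{2p},\qquad\alpha\varepsilon=\partial_p\log f_1.$$
Eliminating $g$ by means of $Dp=2(fq+gp+hq_{-1})$, we find
$$u=\beta(Z-Z_{-1})-\varepsilon_{-1}(Z_{-1}-Z_{-2})+Z_{-1}-(fq+hq_{-1})/p,$$
$$\delta u/\delta q=\bigl(1-(T-1)(\beta-\varepsilon)\bigr)Z_q-f/p-h_1/p_1.$$
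The last expression is free of $q$ by Statement 2(a), and the bracket is nonzero by (i). Hence $Z=sQ+z$, where $s,z$ depend only on the $p_n$. In particular, $g$ is linear in $q,q_{-1}$. With a new meaning of $A$ and $B$,
$$\begin{gathered}u=AQ+T^{-1}(BQ)+T^{-2}(CQ)+\tau,\\ A=\beta s-fy/p,\qquad B=(1-\beta_1-\varepsilon)s-h_1y/p_1,\qquad C=\varepsilon_1s,\end{gathered}\tag{12}$$
where $\tau$ depends only on the $p_n$.

*The lattice is balanced.* Otherwise Statement 2(b) gives $u-\tau\in\operatorname{Im}(T-1)^2$. Then $\rho$ is equivalent to a function of range at most 1 whose highest part in the $q_n$ is $\frac12(u-\tau)^2$, unless $u=\tau$. Statement 2(a) and (iv) force $u=\tau$. So $A=B=C=0$, and in particular $s\ne0$.

If $h=0$, this gives $\varepsilon=0$ and $\beta=1$. That means $\partial_p\log f=1/(2p)$, which is impossible for a polynomial. If $h\ne0$, then $\bar u$ is likewise free of the $q_n$, and so is $D\log(fh_1)=(T-1)(u-\bar u)$. But if $p_n$ is the rightmost variable of $fh_1$, this expression contains $q_n$, because $s\ne0$.

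*The coefficients $A,B,C$ are constant.* By Statement 2(b), $\kappa=A+B+C$ and $B+2C$ are constant. By (8), $\rho\sim\kappa R+\rho'$, where $\rho'$ has range at most 1 and degree at most 2 in the $Q_n$. The coefficient of $R$ in $D\rho\sim0$ gives
$$\kappa\xi=(1-T^{-1})\,\delta\rho'/\delta Q.\tag{13}$$
The left side is free of $Q_2$. Products of the type $QQ_2$ enter $\rho'$ only through $\frac12u^2$, with coefficient $A_2C$. So $A=0$ or $C=0$, and all three coefficients are constant.

*We have $C=0$.* Put $\ell=fy/p=-hy_{-1}/p$. If $C\neq0$, then $f$ depends on $p_{-1}$, and $A=0$ gives $\ell=C\beta/\varepsilon_1$. In the order $\dots\succ p_{-1}\succ p\succ p_1\succ\cdots$, the leading terms of $\beta$ and $\varepsilon$ are positive numbers. But the leading monomial of $fy/p$ contains $p_{-1}$, a contradiction.

*We have $s\neq0$.* Otherwise $\ell=-A=B$ is a nonzero constant, and $\eta+\ell(Q_1-Q_{-1})$ is free of the $Q_n$. Then $\rho$ is equivalent to a function of range 1 with quadratic part $\frac12\ell^2(Q-Q_{-1})^2$. This contradicts Statement 2(a).

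Thus $\varepsilon=0$, that is, $f=f(p,p_1)$. By (7), $h$ is also nonconstant, so reflection gives $h=h(p_{-1},p)$. Hence $\ell=\ell(p)$.

The functions $\mu=\partial_p\log f-1/(2p)$ and $\nu=\partial_{p_1}\log f+1/(2p_1)$ are nonzero, and (12) reads
$$s=(A+\ell)(1+\mu/\nu_{-1})=(B-\ell_1)(1+\nu/\mu_1).$$
The last expression is free of $p_{-1}$, so $\nu_{-1}$ is too. Therefore $f=\phi(p)\,\omega(p_1)$ with polynomials $\phi,\omega$. The two expressions for $s$ now depend only on $p$ and only on $p_1$, respectively. So $s$ is constant, and $A+B=s$.

### 3.5. The final list

Put $\omega=\omega(p)$, $\Pi=\phi\omega$ and $\chi=\phi/(p\ell)$. Then $\alpha=\Pi'/\Pi$, $y=1/(\chi\omega_1)$, and
$$G:=g+D\log\omega=A(Q-Q_{-1})+\beta(z-z_{-1}),\qquad\eta=G+G_1+D\log(\chi/\omega).$$
The coefficient of $Q^2$ in $Du\sim0$ is $s^2\alpha^{-1}(\log(\chi/\omega))'$. So we may scale $y$ to make $\chi=\omega$. For $W=\omega V$ we obtain
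$$W_x=\Pi\,(W_1-W_{-1})+GW,\qquad Q=\langle W,W_1\rangle.\tag{14}$$

Now $\xi=D\log\Pi+G_1+G_{-1}$, and the quadratic part of $\rho'$ is equivalent to $sAQQ_1+\frac12(AQ+BQ_{-1})^2$. The coefficient of $Q_1$ in (13) gives $AB=0$.

Let $\pi=p\omega^2=\langle W,W\rangle$. The equation $A=\beta s-\ell$ becomes
$$s\,\pi'\Pi=2\Pi'(\Pi+A\pi).$$
There are two cases.

- If $A=0$, then $\Pi=\frac s2(\pi+a)$ with a constant $a$. When $a\ne0$, the polynomial $\omega$ is constant, since it divides both $\Pi$ and $\pi$.
- If $A=s$, then $s\pi=-2\Pi+c\,\Pi^2$ with a constant $c$. Since $\deg\pi$ is odd, $c=0$.

If $\Pi$ is proportional to $\pi$, then $\partial(Dp)/\partial q=s\omega\omega_1\pi/\pi'$. This is a polynomial, so every root of $\pi'$ is a root of $\pi$. Hence $\pi$ has only one root. In all cases, therefore, $\omega=\text{const}\cdot p^j$.

It remains to find $z$. Since $Z-Z_{-1}=D\log\Pi$ is a polynomial, $z$ is a polynomial in $p,p_1$. We have $\tau\sim\Theta:=z(1+\beta-\beta_1)$. The terms of $Du\sim0$ linear in $Q$ give
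$$(T+1)\bigl(\beta(z-z_{-1})\bigr)=(T-1)\bigl(\alpha^{-1}\partial_p(\Theta+\Theta_{-1})\bigr).$$
Differentiate this in $p_2$, and separately in $p_{-1}$. Using $\alpha\beta=(j+\frac12)/p$, we get
$$pp_1\Theta_{pp_1}=(j+\tfrac12)\,p_1z_{p_1}=(j+\tfrac12)\,pz_p .$$
So $z$ is a polynomial in $pp_1$, say of degree $d$. As $\beta\to\frac12$ at infinity, the leading terms give $d^2=(j+\frac12)d$. Hence $z$ is constant.

Equation (14) is now, up to a scaling of $x$, lattice (2) if $A=0$ and lattice (1) if $A=s$. This proves necessity in Statement 3. ∎

## 4. First lattice of second order

Put $A=p(V_1+V_{-1})$, so that (4) reads $V_x=p(A_1-A_{-1})$. For a scalar $\psi$ and a vector $\Psi$, put $a=p(\psi_1+\psi_{-1})$ and consider
$$\Psi_1-\Psi_{-1}=\psi(V_1+V_{-1}),\qquad\lambda\psi=2\langle\Psi,V\rangle+p(\psi_1-\psi_{-1}),\tag{15}$$
$$\psi_x=p(a_1-a_{-1}),\qquad\Psi_x=p(\psi_{-1}A_1+\psi_1A_{-1}).\tag{16}$$
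These equations express the shift and the derivative of the column $(\Psi_{-1},\psi_{-1},\Psi,\psi)$ linearly through the column itself. Their compatibility is thus a zero curvature equation, with matrices of size $2N+2$ in dimension $N$.

**Statement 4.** *For $\lambda\neq0$, systems (15), (16) are compatible exactly when (4) holds. Let $(\phi,\Phi)$ solve them at $\lambda=\mu\ne0$, and put $\theta=(\langle\Phi,\Phi\rangle+p\phi_1\phi_{-1})/\mu$. The constraint $\theta_1-\theta=\phi\phi_1$ is preserved by $T$ and $D$. Under this constraint,*
$$\tilde V=V-\phi\,\Phi/\theta$$
*is again a solution of (4).*

*Proof.* By (4) and (16), both sides of the first equation (15) have the derivative
$$p_1(\psi A_2+\psi_2A)-p_{-1}(\psi A_{-2}+\psi_{-2}A).$$
Let $\chi$ be the right side of the second equation, and put $\Theta=\Psi_{-1}+\psi V_{-1}=\Psi_1-\psi V_1$. Then $\chi_{\pm1}=2\langle\Theta,V_{\pm1}\rangle\pm a_{\pm1}$, so
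$$b:=p(\chi_1+\chi_{-1})=2\langle\Theta,A\rangle+\psi_x.\tag{17}$$
It follows that
$$p(b_1-b_{-1})=2\langle\Psi,V_x\rangle+2p\langle V,\psi_1A_1+\psi_{-1}A_{-1}\rangle+p(\psi_1-\psi_{-1})_x=\chi_x.$$
So $\chi$ and $\lambda\psi$ obey the same equation, which proves compatibility.

If (4) fails by a vector $\mathcal E$, the last identity fails by $2\langle\Psi+(\psi_1-\psi_{-1})V,\mathcal E\rangle$. This vanishes for all solutions only if $\mathcal E=0$.

Now form $a$ and $\Theta$ from $(\phi,\Phi)$. Identity (17), in which $b=\mu a$, gives
$$\theta_1-\theta_{-1}=\phi(\phi_1+\phi_{-1}),\qquad\theta_x=p(\phi_{-1}a_1+\phi_1a_{-1}).$$
So $J=\theta_1-\theta-\phi\phi_1$ satisfies $J+J_{-1}=0$ and $J_x=0$. At $J=0$ we find in turn
$$\tilde p=\frac{p\,\theta_1\theta_{-1}}{\theta^2},\qquad\tilde V_{\pm1}=\frac{\theta V_{\pm1}-\phi_{\pm1}\Theta}{\theta_{\pm1}},\qquad\tilde A_{\pm1}=\frac{\theta A_{\pm1}-a_{\pm1}\Phi}{\theta_{\pm1}}.$$
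Substituting $\theta_{\pm1}=\theta\pm\phi\phi_{\pm1}$, we conclude that
$$\tilde p(\tilde A_1-\tilde A_{-1})=V_x-\frac{\phi_x\Phi}{\theta}-\frac{\phi(\theta\Phi_x-\theta_x\Phi)}{\theta^2}=\tilde V_x.\qquad∎$$

## 5. Second lattice of second order

### 5.1. Zero curvature representation

Put $w=qq_{-1}$ and consider, for the same column as in Section 4,
$$\Psi_1-\Psi_{-1}=\psi_1V_{-1}-\psi_{-1}V_1,\qquad\lambda\psi=\langle\Psi_{-1},V\rangle+q_{-1}\psi_1,\tag{18}$$
$$\psi_x=w(\psi_2-\psi_{-2}),\qquad\Psi_x=w(\psi_2V_{-2}-\psi_{-2}V_2).\tag{19}$$

**Statement 5.** *Systems (18), (19) are compatible exactly when (5) holds.*

*Proof.* Let $\mathcal E=V_x-w(V_2-V_{-2})$. The derivative of the first equation (18) reduces to $\psi_1\mathcal E_{-1}=\psi_{-1}\mathcal E_1$. This holds for all solutions if and only if $\mathcal E=0$.

The right side $\chi$ of the second equation also equals $\langle\Psi_1,V\rangle+q\psi_{-1}$. Lattice (5) gives $q_x=w_1v_{03}-wv_{-2,1}$, and hence
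$$\chi_x=w\bigl(\langle\Psi_1,V_2\rangle+q_1\psi_3-\langle\Psi_{-1},V_{-2}\rangle-q_{-2}\psi_{-3}\bigr)=w(\chi_2-\chi_{-2}).\qquad∎$$

### 5.2. Bäcklund transformation and nonlinear superposition

Let $(\psi,\Psi)$ and $(\phi,\Phi)$ be solutions with parameters $\lambda$ and $\mu$. Put $K(\psi,\phi)=\langle\Psi,\Phi_1\rangle-q\psi_2\phi_{-1}$. Eliminating the products $\langle\Psi,V_j\rangle$ and $\langle\Phi_1,V_j\rangle$ by (18) gives
$$\begin{aligned}K(\psi,\phi)-T^{-1}K(\phi,\psi)&=\lambda(\phi_1\psi_{-1}-\phi_{-1}\psi_1),\\ K(\psi,\phi)_x&=(\lambda T-\mu)\bigl(w(\phi_2\psi_{-2}-\phi_{-2}\psi_2)\bigr).\end{aligned}\tag{20}$$
In particular, $J(\psi)=K(\psi,\psi)$ is a first integral of both systems. For $\lambda^2\ne\mu^2$ define
$$\Omega=\frac{\mu K(\psi,\phi)+\lambda K(\phi,\psi)}{\lambda^2-\mu^2}.$$

**Statement 6.** *Let $J(\phi)=0$. Then*
$$\tilde V=\Phi/\phi,\qquad\tilde\psi=\Omega/\phi,\qquad\tilde\Psi=\Psi+\tilde\psi V-\psi\tilde V$$
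*satisfy (5), (18), (19), and $\tilde J(\tilde\psi)=J(\psi)$. If also $J(\psi)=0$ and $\hat V=\Psi/\psi$, then the two transformations commute, and*
$$\hat{\tilde V}-V=\frac{\phi\psi}{\Omega}\,(\hat V-\tilde V).\tag{21}$$

*Proof.* From (20) we get $K(\psi,\phi)=\lambda\Omega_1-\mu\Omega$ and $K(\phi,\psi)=\lambda\Omega-\mu\Omega_1$. Equations (18)–(20) also show that the pairs $z=(\psi,V)$ and $\tilde z=(\tilde\psi,\tilde V)$ satisfy the Moutard relations
$$\phi_1(\tilde z_1-z_{-1})=\phi_{-1}(\tilde z_{-1}-z_1),\qquad(\phi\tilde z)_x=w(\phi_2z_{-2}-\phi_{-2}z_2).\tag{22}$$
These imply $\tilde z_x=w\phi_2\phi_{-2}\phi^{-2}(\tilde z_2-\tilde z_{-2})$. The condition $J(\phi)=0$ means $\tilde q=q\phi_2\phi_{-1}/(\phi\phi_1)$, so the coefficient here is $\tilde w$. This proves (5) and the first equation (19).

Write $z\wedge z'=\psi V'-\psi'V$, so that $\tilde\Psi=\Psi+\tilde z\wedge z$. By (22),
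$$(\tilde z_1-z_{-1})\wedge(\tilde z_{-1}-z_1)=0,\qquad\tilde w(\tilde z_2-z)\wedge(\tilde z_{-2}-z)=w(\tilde z-z_2)\wedge(\tilde z-z_{-2}).$$
Expanding these gives the first equation (18) and the second equation (19).

Put $\Theta=\Psi_{-1}+\psi_1V_{-1}$ and $\Theta'=\Phi_{-1}+\phi_1V_{-1}$. The remaining equation in (18) has the form $\langle\Theta,V\rangle=\lambda\psi$. For any pair of solutions,
$$\langle\Theta,\Phi\rangle=T^{-1}K(\psi,\phi)+\mu\psi_1\phi_{-1}.$$
By (22), $\tilde\Theta=\Theta+e\Theta'$, where $e=(\tilde\psi_{-1}-\psi_1)/\phi_1=(\tilde\psi_1-\psi_{-1})/\phi_{-1}$. Therefore
$$\langle\tilde\Theta,\Phi\rangle=\lambda\Omega,\qquad\langle\tilde\Theta,\tilde\Psi\rangle-\langle\Theta,\Psi\rangle=\lambda e(\Omega_{-1}+\phi_1\psi_{-1})=\lambda(\tilde\psi_1\tilde\psi_{-1}-\psi_1\psi_{-1}).$$
The first identity is the remaining equation, and the second says that $\tilde J=J$.

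Finally, $\hat{\tilde V}=\tilde\Psi/\tilde\psi$ is formula (21). It is symmetric in the two solutions, because exchanging them changes the sign of $\Omega$. ∎

For example, take a constant unit vector $V=C$ and $\mu=\gamma+\gamma^{-1}$. Statement 6 gives the soliton
$$\tilde V_n=C+\frac{(\mu-2)c_3C+M_n}{c_1e_n+c_2e_n^{-1}+c_3},\qquad e_n=\gamma^n\exp\bigl((\gamma^2-\gamma^{-2})x\bigr).$$
Here the constant vectors $M_n=M_{n+2}$ are orthogonal to $C$, and $\langle M_0,M_1\rangle=\mu(\mu-2)\bigl((\mu+2)c_1c_2-c_3^2\bigr)$.

## 6. Higher symmetries

Let $P_VU=2\langle V,U\rangle V-pU$.

**Statement 7.** *For every $m\ge1$, lattice (1) and lattice (2) with $a=0$ have a homogeneous polynomial symmetry $G^{(m)}$ of degree $2m+1$, depending on $V_{-m},\dots,V_m$. It contains $V_m$ only through the term $P_VP_{V_1}\cdots P_{V_{m-1}}V_m$ or $pp_1\cdots p_{m-1}V_m$, respectively, and it changes sign under reflection. For (2), its coefficients $b^{(j)}$ sum to zero.*

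*Proof.* We use the linear systems of [3] and their quadratic first integrals $J$. For two solutions with the same $\lambda$, put $\Xi=\phi\Psi-\psi\Phi$. Also put $F=\Phi/\phi$ and $\varrho=\phi_{-1}/\phi$.

For (1), the system is
$$\Psi_1+\Psi=\frac{\lambda\psi}{p}V,\quad\psi_x=p(\psi_1-\psi_{-1})=\lambda^2\psi-2\lambda\langle V,\Psi\rangle,\quad\Psi_x=\lambda(\psi V_{-1}-\psi_{-1}V),$$
with $J=\langle\Psi,\Psi\rangle-\psi\psi_{-1}$. Substitution gives $\Xi_x=P_V(\Xi_1-\Xi_{-1})$. Since (1) can be written as $(V/p)_x=V_{-1}-V_1$, the vector $P_V(\Xi_1-\Xi_{-1})$ solves the linearized lattice. The Riccati equations are
$$\varrho_1=\frac p{\lambda^2-2\lambda\langle V,F\rangle+p\varrho},\qquad F_1=\varrho_1\Bigl(\frac\lambda pV-F\Bigr).$$

For (2), we rename the quantities $\lambda^2$ and $\lambda\Psi-\psi_{-1}V$ of [3] as $\lambda$ and $\Psi$. The system becomes
$$\Psi_1-\Psi=\psi_1V-\psi V_1,\qquad\lambda\psi=2\langle\Psi,V\rangle+p(\psi_1+\psi_{-1}),$$
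$$\psi_x=p(\psi_1-\psi_{-1}),\qquad\Psi_x=p(\psi_1V_{-1}-\psi_{-1}V_1),$$
with $J=\langle\Psi,\Psi\rangle-p\psi_1\psi_{-1}$. Substitution gives $\Xi_x=p(\Xi_1-\Xi_{-1})+2\langle V,\Xi\rangle(V_1-V_{-1})$, which is the linearized lattice. The Riccati equations are
$$\varrho_1=\frac p{\lambda-2\langle V,F\rangle-p\varrho},\qquad F_1=V+\varrho_1(F-V_1).$$

Each Riccati recursion is a contraction in powers of $\lambda^{-1}$. It determines series with polynomial coefficients, beginning with $F=V_{-1}/\lambda$ and $F=V_{-1}$, respectively. These series also satisfy the differential Riccati equations. Indeed, by compatibility the discrepancy solves the linearized recursion, which has only the zero solution.

Take the reflected series $\bar\varrho,\bar F$ for the second solution. Here $\bar F=\Psi_1/\psi$ for (1) and $\bar F=\Psi/\psi$ for (2). Dividing $\Xi$ by the polarized integral $J(\phi,\psi)$ removes the factor $\phi\psi$. Up to a constant, the results are
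$$\frac{\lambda V-p(F+\bar F)}{\lambda^2-2\lambda\langle V,F+\bar F\rangle+p(\varrho+\bar\varrho+2\langle F,\bar F\rangle)},$$
$$\frac{p(\bar F-F)}{(\lambda-2\langle V,F\rangle-p\varrho)(\lambda-2\langle V,\bar F\rangle-p\bar\varrho)+p^2\varrho\bar\varrho-2p\langle F,\bar F\rangle}.$$
Their expansions have polynomial coefficients, which give the $G^{(m)}$. The degree and the dependence on $V_m$ follow by induction from the recursions. For (2), the coefficients of the vectors $V_j$ sum to 1 in both $F$ and $\bar F$, which proves the last assertion. ∎

This also proves sufficiency in Statement 3. Linear lattices have the symmetries $V_t=V_{\pm4}$. Formula (10) transfers the $G^{(m)}$ to (9). As observed in [3], lattice (2) with $a\ne0$ arises from the case $a=0$ by fixing one component of $V$. The flows $G^{(m)}$ preserve this reduction because their coefficients sum to zero.

## 7. Further vector analogs

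Three vector analogs of the second modified Volterra flow are listed in [3]. A fourth is
$$V_t=P_V\bigl(p_1(V_2+V)-p_{-1}(V+V_{-2})\bigr).\tag{23}$$

**Statement 8.** *Lattices (4) and (23) belong to infinite hierarchies of commuting polynomial flows. Each even flow of the scalar lattice $v_x=v^2(v_1-v_{-1})$ has at least four distinct integrable vector analogs.*

*Proof.* For the lattices of Statement 7, a homogeneous symmetry of degree $2m+1$ is determined by $b^{(m)}$ and $b^{(-m)}$. To see this, note that a highest coefficient of index $M\ge1$ is proportional to $f\cdots f_{M-1}$, so $M=m$. The same applies at the lower end. A symmetry $bV$ satisfies $b_1+b=0$ and therefore vanishes.

It follows that the $G^{(m)}$ commute with one another, and that $V_j\to(-1)^jV_j$ multiplies $G^{(m)}$ by $(-1)^m$. For even $m$, the coefficients of odd index thus vanish when vectors at even sites are orthogonal to those at odd sites.

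We may therefore replace $V_n$ by $V_n\otimes e_n$ in all even flows. Here $e_0,e_1$ are orthonormal, with $e_{n+2}=e_n$ for (1) and $e_{n+2}=-e_n$ for (2). After multiplication by $(-1)^{m/2}$, this gives two further commuting isotropic hierarchies. Their first members are (23) and (4).

In dimension one, a reduced flow and the $m$-th scalar flow both commute with the second scalar flow. They also have the same terms with $v_{\pm m}$. The scalar version of the degree argument shows that their difference is $cv^{2m+1}$. This is a symmetry only for $c=0$.

The four analogs are distinct. The coefficient $b^{(m-1)}$ is nonzero before reduction, by the proof of Statement 1, and zero afterwards. The term with $V_m$ separates the flows coming from (1) from those coming from (2). ∎

We have not shown that four is the exact number. Two other problems of [3] also remain open: the classification of lattices (3) with nonpolynomial coefficients, and the existence of polynomial vector analogs of the Narita–Bogoyavlensky lattices.
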